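\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\negl}{\mathrm{negl}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\rt}{root}

\title{Global Identifiability of Deep ReLU Neural Networks:\\ the Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many examples does it take to determine a deep ReLU network among all networks of its architecture? Counting parameters suggests $d$, the number of weights and biases minus the number of hidden neurons. We answer the question for Gaussian networks with scalar output, fixed depth and widths of order $N$, observed at independent Gaussian inputs. The answer depends on explicit constants $\kappa_l$ that measure how rarely a neuron of layer $l$ can be active. With high probability: 1/ if all $\kappa_l<1$, then $d+1$ examples determine the parameters up to permutation and rescaling, while $d-1$ examples do not determine them even locally; 2/ in all cases, the threshold for both local and global identifiability is $N^{\omega+o(1)}$, for an explicit $\omega\ge2$. For centered networks, the parameter count is thus right to within one example at every depth. At He initialization it is right up to three hidden layers, and wrong by a power of $N$ from four hidden layers on. The proof rests on a deterministic result: for almost every network and sample, conditions that can be tested by rank computations imply global identifiability and inverse stability.
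\end{abstract}

\section{Introduction}

\subsection{Context and motivations}

Suppose that we observe the outputs $f_\theta(X)$ of a ReLU network on a sample $X$ of $n$ examples. The parameter $\theta$ is \emph{globally identifiable} if every network of the same architecture that fits these data is obtained from $\theta$ by permuting and rescaling neurons. The empirical risk then has a single global minimizer up to symmetry, and an attacker who fits the data has extracted the model.

Bona-Pellissier, Malgouyres and Bachoc \cite{BMB22} studied the local version of this property, in which the competing network is close to $\theta$. They showed that it can be tested through the rank of a Jacobian matrix. They also recorded a general belief: identifiability should hold once the number of scalar measurements reaches the number $d$ of independent parameters. This leaves two questions. Can \emph{global} identifiability be tested on a given sample? And is the belief correct?

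Neither question reduces to a dimension count. A competing network may have entirely different activation patterns, and there are exponentially many of these. Moreover, an example carries no information on the neurons that it leaves inactive. We give a test, and we determine the sample size for random networks. The belief turns out to be exactly right in one regime and wrong by a polynomial factor in another.

\subsection{Existing work on identifiability, sample sizes and random networks}

\paragraph{Identifiability of ReLU networks:}
Conditions under which the \emph{function} $f_\theta$ determines $\theta$ are given in \cite{PL20,RK20,BBM23,GLR23}. Grillo and Mont\'ufar \cite{GM26} find an open set of identifiable parameters in every architecture whose input and hidden widths are at least two. The generic fibers of three-layer bottleneck networks are described in \cite{GGM26}. These works use the function on an open set. For finite samples, \cite{SG23,BMB22} treat local identifiability, and \cite{BMB24} studies the rank of the Jacobian further. The conclusion of \cite{BBM23} singles out a global result on a finite sample as a major step that remained to be made. No finite sample identifies all ReLU networks at once \cite{SSDMD26}.

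\paragraph{Sample sizes:}
For analytic models with $P$ parameters, $2P+1$ generic examples determine the function \cite{So02}. Grohs and Tr\"odler \cite{GT26} prove identifiability and stability for $\tanh$ networks at this sample size. A point of a $d$-dimensional variety is determined by $d+1$ generic measurements from an irreducible family \cite{GGU25}. These arguments need a generic example to distinguish any two different functions, which is false for ReLU. For one hidden layer with quadratic activation, the Bayes-optimal error with quadratically many examples is derived in \cite{MTMKZ24}. Lower bounds on the neural tangent kernel \cite{NMM21,BAM22} show that the \emph{rows} of the Jacobian are independent when $n$ is well below $d$. Identifiability concerns its columns. We know of no earlier determination of the identifiability threshold for random deep ReLU networks, even for the local property.

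\paragraph{Borrowed ideas:}
Deducing global from local uniqueness by genericity and redundancy is classical in rigidity theory \cite{He92,Co05,GTT19}, and the role of the $(d+1)$-th example is the same as in \cite{GGU25}. The recursion of Section \ref{sec:random} is the usual mean-field recursion \cite{CS09,PLRSG16}. Luther and Seung \cite{LS19} observed that the mean of a deep preactivation comes to dominate its fluctuation. Lemma \ref{lem:proj} is a version, with relative error, of the Gaussian projection phenomenon \cite{DF84}. Lemma \ref{lem:paths} follows the Schwartz--Zippel argument \cite{Sc80}, the paths of Appendix \ref{app:strands} resemble the basis paths of \cite{Me19}, and Condition $G_5$ is the property studied by Odlyzko \cite{Od88} for independent signs.

\subsection{Contributions}

\paragraph{1/} For random networks whose neurons are not too unbalanced, we prove that $d+1$ random examples give global identifiability with high probability (Theorem \ref{thm:main}(i)). This is optimal to within one example. No bound or genericity is assumed on the competing network.

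\paragraph{2/} For every fixed depth and every choice of the variances, we find the exact exponent of the sample size (Theorem \ref{thm:main}(ii)). It is the same for local and global identifiability. At He initialization it exceeds that of the parameter count as soon as there are four hidden layers, and it grows quadratically with the depth.

\paragraph{3/} We give a testable sufficient condition of global identifiability, valid for almost every parameter and sample, in any architecture with hidden widths at least two (Theorem \ref{thm:test}). Inverse stability follows from it (Proposition \ref{prop:stab}).

\paragraph{4/} We show that the activation pattern of a random network can be changed at one or two neurons of the last hidden layer, all others being kept fixed, at a controlled cost in Gaussian measure (Lemma \ref{lem:flip}). This replaces independence, which the activations do not have.

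\subsection{Overview of the article}

Section \ref{sec:net} contains the definitions, and Section \ref{sec:random} the random model. The main results are stated in Section \ref{sec:main}, and Section \ref{sec:num} explains how to check the conditions. The proofs occupy the appendices.

\section{ReLU networks, rescalings and backpropagated vectors}\label{sec:net}

\subsection{ReLU networks}

The neurons form layers $V_0,\dots,V_L$ of sizes $N_0,\dots,N_L$, with $L\ge2$. Each hidden layer has at least two neurons. We write $E$ for the set of edges, $B=V_1\cup\dots\cup V_L$, and $H$ for the number of hidden neurons. The parameter $\theta=(W_l,b_l)_{1\le l\le L}$ consists of weights $w_{j\to v}$ and biases $b_v$. With $\sigma(t)=\max(t,0)$, we set
\[
h_0(x)=x,\qquad z_l=W_lh_{l-1}+b_l,\qquad h_l=\sigma(z_l),\qquad f_\theta=z_L .
\]
We write $z_v$ and $h_v$ for the coordinates at a neuron $v$. The \emph{state} of a hidden neuron is $a_v(x)=\mathbf 1\{z_v(x)\ge0\}$. Given a sample $X=(x^1,\dots,x^n)$, we also write $a_v$ for the vector $(a_v(x^i))_{i\le n}$.

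\subsection{Local and global identifiability}

A \emph{rescaling} multiplies the incoming weights and the bias of each hidden neuron by a nonzero factor, and divides its outgoing weights by that factor. Two parameters are \emph{equivalent} if they differ by a positive rescaling and by permutations within hidden layers. The number of independent parameters is
\[
d=|E|+|B|-H=N_0N_1+\dots+N_{L-1}N_L+N_L .
\]

\begin{df}
The parameter $\theta$ is \emph{globally identifiable from $X$} if every $\theta'$ of the same architecture with $f_{\theta'}(X)=f_\theta(X)$ is equivalent to $\theta$. It is \emph{locally identifiable from $X$} if every such $\theta'$ in some neighborhood of $\theta$ is a positive rescaling of $\theta$.
\end{df}

We call $(\theta,X)$ \emph{generic} if its entries are algebraically independent over $\QQ$. Almost every pair is generic. Let $\Gamma(X,\theta)$ be the Jacobian of $\theta\mapsto f_\theta(X)$. Its rank is at most $d$. The following is essentially contained in \cite{BMB22,BMB24}.

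\begin{prop}\label{prop:local}
Let $(\theta,X)$ be generic. If $\rk\Gamma(X,\theta)=d$, then $\theta$ is locally identifiable from $X$. Otherwise it is neither locally nor globally identifiable.
\end{prop}

For generic pairs, global identifiability is automatically stable.

\begin{prop}[Inverse stability]\label{prop:stab}
Let $(\theta,X)$ be generic, with $\theta$ globally identifiable from $X$. There are $K,\epsilon>0$ such that every $\theta'$ with $\|f_{\theta'}(X)-f_\theta(X)\|\le\epsilon$ is equivalent to some $\theta''$ with $\|\theta''-\theta\|\le K\|f_{\theta'}(X)-f_\theta(X)\|$.
\end{prop}

\subsection{The backpropagated vectors}

Freeze the states on $X$, and put $a_j=1$ for input neurons. For an output neuron $v$, let $u_v(i)$ be the basis vector $e_v\in\RR^{V_L}$. For $j\in V_l$ with $l<L$, let
\[
u_j(i)=a_j(x^i)\sum_{k\in V_{l+1}}w_{j\to k}\,u_k(i).
\]
Each $u_j$ is a vector of $\RR^{nN_L}$ whose entries are integer polynomials in the weights. With $u_\circ=\sum_{v\in B}b_vu_v$, we have
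\begin{equation}\label{eq:affine}
f_\theta(x^i)=\sum_{j\in V_0}x^i_j\,u_j(i)+u_\circ(i).
\end{equation}
Let $C_l$ be the matrix with columns $(u_j)_{j\in V_l}$, and $\cC_l$ its column space. Thus $C_0$ lists the gradients of $f_\theta$ at the examples. A statement holds \emph{on} a set of examples if it holds for the corresponding rows. We write $a_j\odot u$ for the vector $(a_j(x^i)u(i))_{i\le n}$.

For a perturbation $\delta W$ of the weights, $\delta u_j$ and $\delta C_l$ are the directional derivatives. A \emph{scaling direction} is a perturbation $\delta W_l=\Lambda_lW_l-W_l\Lambda_{l-1}$ with diagonal $\Lambda_l$ and $\Lambda_0=\Lambda_L=0$. It gives $\delta C_l=-C_l\Lambda_l$. If no weight vanishes, the scaling directions form a space of dimension $H$, and no nonzero one is supported in a single layer.

\section{Random networks and their rarely active neurons}\label{sec:random}

Fix $L$, let $N_L=1$, and let $N\to\infty$ with $N_l/N$ bounded above and below for $l<L$. The examples are independent, with the standard Gaussian law $\gamma$ on $\RR^{N_0}$. For $v\in V_l$, let
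\[
w_{j\to v}=\frac{\alpha_l}{\sqrt{N_{l-1}}}\,g_{j\to v},\qquad
b_v=\beta_{l,N}\,g_v-c_l\sum_{j\in V_{l-1}}w_{j\to v}.
\]
The $g$'s are standard Gaussian, independent of each other and of $X$. The constants $\alpha_l>0$ and $c_l$ are fixed, with $c_1=0$, and $\beta_{l,N}>0$ converges to some $\beta_l\ge0$. The term in $c_l$ allows the previous layer to be centered. The pair $(\theta,X)$ has a density, so it is almost surely generic.

A preactivation in layer $l$ is the sum of its mean over the inputs, which varies from neuron to neuron with variance about $m_l$, and of a fluctuation with variance about $r_l$. Here $m_1=\beta_1^2$ and $r_1=\alpha_1^2$. With independent standard Gaussian $\zeta,\xi$ and $Y=\sigma(\sqrt{m_l}\,\zeta+\sqrt{r_l}\,\xi)$,
\[
m_{l+1}=\beta_{l+1}^2+\alpha_{l+1}^2\,\EE\big[(\EE[Y\mid\zeta]-c_{l+1})^2\big],\qquad
r_{l+1}=\alpha_{l+1}^2\,\EE\big[\Var(Y\mid\zeta)\big].
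\]
We put $\kappa_0=0$ and
\begin{equation}\label{eq:omega}
\kappa_l=\frac{m_l}{r_l},\qquad
\omega=\max_{1\le l\le L-1}\big(\max(1,\kappa_{l-1})+\max(1,\kappa_l)\big).
\end{equation}
The least active neuron of layer $l$ is active with probability $N^{-\kappa_l+o(1)}$. The exponent $\omega$ collects three obstructions. There are about $N^2$ parameters. This neuron has about $N$ incoming weights, so it requires $N^{1+\kappa_l}$ examples. The edge between the least active neurons of two consecutive layers is used once in $N^{\kappa_{l-1}+\kappa_l}$ examples.

\section{Main results: sample size and sufficient condition for global identifiability}\label{sec:main}

\subsection{The sample size}

\begin{thm}[Identifiability threshold]\label{thm:main}
In the model of Section \ref{sec:random}, the following hold with probability tending to one.
\begin{itemize}
\item[(i)] Assume that $\kappa_l<1$ for every hidden layer. Then $\theta$ is globally identifiable from $X$ if $n\ge d+1$. It is locally identifiable if and only if $n\ge d$.
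\item[(ii)] For arbitrary $\kappa_l$ and any fixed $\varepsilon>0$, $\theta$ is globally identifiable from $X$ if $n\ge N^{\omega+\varepsilon}$. It is not even locally identifiable if $n\le N^{\omega-\varepsilon}$.
\end{itemize}
\end{thm}

If some $\kappa_l>1$, then $\omega>2$, whereas $d$ is of order $N^2$. The hypothesis of (i) is therefore sharp, except possibly in the critical case $\max_l\kappa_l=1$.

\paragraph{Centered networks.} If $\beta_l=0$ and $c_{l+1}=\sqrt{r_l/2\pi}$, then all $\kappa_l$ vanish. So $d+1$ examples suffice at every depth.

\paragraph{He initialization \cite{HZRS15}.} Take $\alpha_l^2=2$, $c_l=0$ and small biases, for instance $\beta_{l,N}^2=1/N$. Then $\kappa_l=\rho_l/(1-\rho_l)$, where \cite{CS09}
\[
\rho_1=0,\qquad \rho_{l+1}=\frac1\pi\Big(\sqrt{1-\rho_l^2}+(\pi-\arccos\rho_l)\rho_l\Big).
\]
Rounding the values, we obtain:
\begin{center}
\begin{tabular}{lccccc}
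\toprule
hidden layers $L-1$ & 1 & 2 & 3 & 4 & 5\\
\midrule
$\kappa_{L-1}$ & $0$ & $0.467$ & $0.975$ & $1.531$ & $2.134$\\
global threshold & $d$ or $d+1$ & $d$ or $d+1$ & $d$ or $d+1$ & $N^{2.53}$ & $N^{3.66}$\\
\bottomrule
\end{tabular}
\end{center}
Since $1-\rho_l\sim9\pi^2/(2l^2)$ \cite{HDR19}, we have $\omega\sim4L^2/(9\pi^2)$ for large $L$.

\subsection{The sufficient condition}

We return to a general architecture. Choose an input neuron $j_0$ and sets $S_l\subset V_l$ for $1\le l\le L-2$, and put $S_{L-1}=\emptyset$. One should think of $S_l$ as the neurons that are neither rarely active nor rarely inactive.

\begin{description}
\item[Condition $G_1$ (omitting an example).] For every $i$, $\rk\Gamma(X\setminus x^i,\theta)=d$.

\item[Condition $G_2$ (omitting a neuron).] If $\delta u_j=0$ for all input neurons $j\ne j_0$, then $\delta W$ is a scaling direction plus a perturbation of the edges leaving $j_0$. If $j\in S_l$ and $\delta C_0=0$ on $\{a_j=0\}$, then $\delta W$ is a scaling direction plus a perturbation of the edges incident to $j$.

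\item[Condition $G_3$ (covering).] Every example activates a neuron of $V_{L-1}$ and a neuron of each of $S_1,\dots,S_{L-2}$. For $j,j'\in S_l$, the matrix $C_{l+1}$ has full column rank on $\{a_j=a_{j'}=1\}$.

\item[Condition $G_4$ (the remaining neurons).] For every hidden layer $l$ with $N_{l+1}\ge2$ and all distinct $j,j'\in V_l\setminus S_l$, the vectors
\[
a_j\odot u_k,\quad a_{j'}\odot u_k\quad(k\in V_{l+1}),\qquad u_v\quad(v\in V_l\setminus\{j,j'\})
\]
are linearly independent.

\item[Condition $G_5$ (scalar output only).] The only nonzero vectors of $\{0,1\}^n$ in the span of $(a_v)_{v\in V_{L-1}}$ are the $a_v$ themselves.
\end{description}

\begin{thm}[Sufficient condition of global identifiability]\label{thm:test}
Let $(\theta,X)$ be generic and satisfy $G_1$--$G_4$, and also $G_5$ if $N_L=1$. Then $\theta$ is globally identifiable from $X$.
\end{thm}

Here is the idea. Condition $G_1$ forces any competitor $\theta'$ to be generic too, and to have the same affine pieces as $\theta$ at the examples. This identity can be differentiated with respect to one weight of $\theta'$. The result is a rank-one motion of the space $\cC_l$, and $G_2$--$G_4$ show that such a motion comes from a single neuron of $\theta$. The neurons are thus matched layer by layer.

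For Theorem \ref{thm:main}, the main difficulty is to prove $G_1$ with a single spare example. Rado's theorem reduces this to a rank inequality for each of the $2^n$ subsets of the sample. A degeneration of the weights turns these into statements about products of states along paths, which we prove by flipping neurons.

\section{Checking the conditions numerically}\label{sec:num}

The vectors $u_j$ and the Jacobians in $G_1$ and $G_2$ are obtained by backpropagation. In $G_2$, the kernel always contains the perturbations described, so the condition prescribes its dimension. Hence $G_1$--$G_4$ amount to polynomially many rank computations of polynomial size. For generic pairs these ranks depend only on the states. They can therefore be computed in exact arithmetic, with the states frozen and with random integer weights and inputs \cite{Sc80}. For $N_L\ge2$ this is the whole test.

Condition $G_5$ holds if the vectors $a_v\odot a_{v'}$, for $v\le v'$ in $V_{L-1}$, are linearly independent. To see this, expand $a\odot a-a=0$ for $a=\sum_v\lambda_va_v$. This last test is only sufficient, and we do not use it to prove Theorem \ref{thm:main}.

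\section{Conclusion}

For random networks, the sample size needed for identifiability is governed by the parameter count and by the least active neurons, and global identifiability costs essentially no more than local identifiability. Several questions remain. We do not decide global identifiability at $n=d$, and we obtain only the exponent when $\max_l\kappa_l=1$. Theorem \ref{thm:main} assumes a scalar output, a fixed depth and comparable widths. Finally, we give neither an efficient recovery algorithm nor a bound on the constants in Proposition \ref{prop:stab}.

\appendix

\section{Notations and classical tools}

A matrix is \emph{monomial} if it has exactly one nonzero entry in each row and each column. The letters $c,C$ denote positive constants independent of $N$, and $\lesssim$ denotes an inequality up to a constant and a power of $\log N$. A quantity is \emph{negligible}, written $\negl$, if it is $O(N^{-C})$ for every $C$. An estimate holds \emph{with overwhelming probability} (w.o.p.) if, for every fixed $C$, it holds with probability $1-O(N^{-C})$ and with $O(N^{-C})$ in place of $\negl$. Polynomially many such estimates hold simultaneously. In the probabilistic arguments, $n$ is at most a power of $N$.

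\begin{itemize}
\item[(T1)] Let the entries of $\theta$ be algebraically independent over a field $\mathbb K\subset\RR$, and let $P$ be a polynomial map over $\mathbb K$. Then $\rk DP(\theta)$ is the maximal rank of $DP$, and it equals the transcendence degree of $\mathbb K(P(\theta))$ over $\mathbb K$. Every derivation of a subfield of $\RR$ extends to a derivation of $\RR$ \cite[Ch.~VIII]{La02}.

\item[(T2)] A point of a semialgebraic set of dimension $p$ defined over $\QQ$ has transcendence degree at most $p$. The frontier $\overline{\mathcal B}\setminus\mathcal B$ of a nonempty semialgebraic set $\mathcal B$ has smaller dimension than $\mathcal B$ \cite[Sec.~2.8]{BCR98}.

\item[(T3)] (Rado's theorem \cite[Sec.~11.2]{Ox11}.) If one vector is chosen in each of the subspaces $(\mathcal S_i)_{i\in J}$, the largest possible rank is $\min_{I\subset J}\big(\dim\sum_{i\in I}\mathcal S_i+|J\setminus I|\big)$.

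\item[(T4)] (Vapnik--Chervonenkis \cite[Thm.~5.1]{BBL05}.) Suppose that a class of sets picks out at most $e^\Delta$ subsets of any $2n$ points, with $\Delta\ge\log^2N$. Then w.o.p.\ each set $F$ of the class contains between $n\gamma(F)/2-C\Delta$ and $2n\gamma(F)+C\Delta$ examples. One may take $\Delta\lesssim p$ for the positivity sets of the elements of a $p$-dimensional function space, and for the common zero sets of its subspaces. The exponents $\Delta$ add under Boolean operations.

\item[(T5)] If $\nu$ is $\gamma$ conditioned on a convex set of positive measure and $\Phi$ is $1$-Lipschitz, then $\nu(|\Phi-\int\Phi\,d\nu|>t)\le2e^{-t^2/2}$. Indeed, $\nu$ is a $1$-Lipschitz image of $\gamma$ \cite{Ca00}.
\end{itemize}
We also use the standard bounds on extreme singular values of Gaussian matrices \cite{Ve18}.

\section{Conditions of global identifiability}

Working backward from the last hidden layer, any parameter can be positively rescaled so that each hidden neuron has either an outgoing weight equal to $\pm1$, or only zero outgoing weights. We call this a \emph{normal form}. A normal form has at most $d$ irrational entries.

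\begin{proof}[Proof of Proposition \ref{prop:local}]
Fix one outgoing weight of each hidden neuron at its value in $\theta$, as in \cite{BMB22}. This defines an affine slice of dimension $d$. Distinct points of the slice are not rescalings of each other, and every parameter near $\theta$ is a positive rescaling of a nearby point of the slice. No preactivation vanishes on $X$. By (T1), the map $\theta'\mapsto f_{\theta'}(X)$ has constant rank $\rk\Gamma$ on the slice near $\theta$. Its level set through $\theta$ is therefore locally a manifold of dimension $d-\rk\Gamma$. As there are finitely many permutations, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
We have $\rk\Gamma=d$, so the required inequality holds on the slice near $\theta$. Let $U\ni\theta$ be an open box with rational vertices, small enough that its points are positive rescalings of points of this part of the slice. Let $\mathcal B$ be the set of pairs $(X',f_{\theta'}(X'))$, where $X'$ is any sample of size $n$ and $\theta'$ is equivalent to no point of $U$. This set is semialgebraic over $\QQ$. Normal forms show that its dimension is at most $nN_0+d$. The point $(X,f_\theta(X))$ is not in $\mathcal B$, by global identifiability. It has transcendence degree $nN_0+d$, so by (T2) it is not in the frontier of $\mathcal B$ either. Hence every $\theta'$ whose outputs are close enough to $f_\theta(X)$ is equivalent to a point of $U$.
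\end{proof}

Theorem \ref{thm:test} follows from the next statement. Primes refer to $\theta'$, with its own states frozen.

\begin{prop}\label{prop:M}
Let $(\theta,X)$ be generic and satisfy $G_1$--$G_4$, and let $f_{\theta'}(X)=f_\theta(X)$. After replacing $\theta'$ by an equivalent parameter, its weights are nonzero and there is an invertible matrix $M$ such that
\[
C'_{L-1}=C_{L-1}M,\qquad z_{L-1}(x)=Mz'_{L-1}(x)\quad\text{for all }x .
\]
If $M$ is monomial, which is always so when $N_L\ge2$, then $\theta'$ is equivalent to $\theta$.
\end{prop}

\begin{proof}
\textbf{Step 1: the competitor is generic.}
Put $\theta'$ in normal form. Fix $i$, let $\mathbb K=\QQ(X\setminus x^i)$, and let $y=f_\theta(X\setminus x^i)$. By $G_1$ and (T1), $\mathbb K(y)$ has transcendence degree $d$ over $\mathbb K$. On the other hand, $\mathbb K(y)\subset\mathbb K(\theta')$, and $\theta'$ has at most $d$ irrational entries. So it has exactly $d$, they are algebraically independent, and $\theta'$ is algebraic over $\mathbb K(y)\subset\mathbb K(\theta)$.

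The entries of $x^i$ are therefore algebraically independent over $\mathbb K(\theta,\theta')$. By \eqref{eq:affine}, both sides of $f_\theta(x^i)=f_{\theta'}(x^i)$ are affine in $x^i$ with coefficients in this field. The coefficients must agree. Since $i$ is arbitrary,
\begin{equation}\label{eq:pieces}
C_0=C_0',\qquad u_\circ=u'_\circ .
\end{equation}

No hidden neuron of $\theta'$ has only zero outgoing weights. Otherwise we could set its bias to zero and repeat the argument with at most $d-1$ irrational entries. Now rescale $\theta'$ by $H$ positive factors that are algebraically independent over $\QQ(\theta')$. These factors can be recovered from the edges that carried $\pm1$, so the new parameter generates a field of transcendence degree $d+H$. We may thus assume that the entries of $\theta'$ are algebraically independent.

For algebraically independent weights, $u_j(i)\ne0$ exactly when $x^i$ activates $j$ and at least one neuron in each later hidden layer. By $G_3$ and \eqref{eq:pieces}, every example activates every hidden layer in both networks. Hence
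\begin{equation}\label{eq:support}
u_j(i)\ne0\iff a_j(x^i)=1,\qquad u'_j(i)\ne0\iff a'_j(x^i)=1 .
\end{equation}

\textbf{Step 2: kernels.}
By $G_1$, the kernel of $\Gamma$ is the tangent space to the rescalings. In particular the vectors $(u_v)_{v\in B}$, which are the derivatives with respect to the biases, are linearly independent. If $\delta C_0=0$, then by $G_2$ the perturbation $\delta W$ is a scaling direction plus a perturbation of the edges leaving $j_0$. The latter vanishes because $C_1$ has independent columns. So the kernel of $\delta W\mapsto\delta C_0$ is the space of scaling directions. By \eqref{eq:pieces} and (T1), the same holds for $\theta'$.

Let $D^i_l$ be the diagonal matrix of states in layer $l$ at $x^i$. The identity
\[
C_0(i)=C_l(i)\,W_lD^i_{l-1}W_{l-1}\cdots D^i_1W_1
\]
gives a compensation rule, valid for both networks:
\begin{equation}\label{eq:comp}
\begin{gathered}
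\text{if }\delta C_l=C_l\Lambda\text{ on }I\text{ for some matrix }\Lambda,\text{ then the perturbation}\\
(0,\dots,0,-\Lambda W_l,\delta W_{l+1},\dots,\delta W_L)\text{ has }\delta C_0=0\text{ on }I .
\end{gathered}
\end{equation}

We draw two consequences for a hidden layer $l$ of $\theta'$. First, $C'_l$ has independent columns. Indeed, if $C'_l\lambda=0$, then $\delta W_l=\lambda\mathbf 1^T$ is a scaling direction supported in one layer, so $\lambda=0$. Second, if $N_{l+1}\ge2$, then
\begin{equation}\label{eq:notin}
a'_j\odot u'_k\notin\cC'_l\qquad(j\in V_l,\ k\in V_{l+1}).
\end{equation}
Otherwise \eqref{eq:comp}, applied to the single weight $w'_{j\to k}$, gives a scaling direction that vanishes beyond layer $l+1$ and has exactly one nonzero entry in layer $l+1$. But such a direction has $\delta W_{l+1}=-W'_{l+1}\Lambda_l$, and each column of this matrix is either zero or free of zeros.

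\textbf{Step 3: matching the neurons.}
For an edge $e$, extend the partial derivative with respect to $w'_e$ from $\QQ(\theta')$ to a derivation $\partial$ of $\RR$. Applied entrywise to $W$, it gives a real perturbation $\partial W$. By the chain rule, $\partial u_j$ is the directional derivative of $u_j$ along $\partial W$.

Take first $e=(j_0\to k)$. By \eqref{eq:pieces}, $\partial u_j=0$ for the input neurons $j\ne j_0$, and $\partial u_{j_0}=u'_k$. Condition $G_2$ gives $u'_k\in\cC_1$. Comparing dimensions, $\cC_1=\cC'_1$.

Now let $l$ be a hidden layer with $N_{l+1}\ge2$ and $\cC_l=\cC'_l$. Write $C_l=C'_lT$ with $T$ invertible. We show that $\cC_{l+1}=\cC'_{l+1}$ and that $T$ is monomial. For $e=(v\to k)$ with $v\in V_l$, put $p=a'_v\odot u'_k$. Then $p\notin\cC_l$ by \eqref{eq:notin}, and differentiating $C_l=C'_lT$ gives
\begin{equation}\label{eq:rankone}
\partial u_j\in T_{vj}\,p+\cC_l\qquad(j\in V_l).
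\end{equation}

\emph{(a) Neurons of $S_l$.} Suppose $T_{vj}\ne0$ with $j\in S_l$. On $\{a_j=0\}$ we have $\partial u_j=0$, so on this set $p$ agrees with an element of $\cC_l$. By \eqref{eq:rankone}, $\partial C_l=C_l\Lambda$ on this set for some $\Lambda$. By \eqref{eq:comp} and $G_2$, the layers of $\partial W$ beyond $l$ are those of a scaling direction plus a perturbation of the edges leaving $j$. Thus, on the whole sample,
\[
\partial u_j\in a_j\odot\cC_{l+1},\qquad \partial u_{j'}\in\RR u_{j'}\quad(j'\in V_l\setminus\{j\}).
\]
By \eqref{eq:rankone}, row $v$ of $T$ has no other nonzero entry. Since $T$ is invertible, column $j$ has no other nonzero entry either. So $u'_v=u_j/T_{vj}$, and $a'_v=a_j$ by \eqref{eq:support}. Applying $\partial$ to the first equality gives $a_j\odot u'_k\in a_j\odot\cC_{l+1}$.

Every column of $T$ is nonzero. Hence, for all $j\in S_l$ and $k\in V_{l+1}$, there is a vector $\lambda_{j,k}$ with $u'_k=C_{l+1}\lambda_{j,k}$ on $\{a_j=1\}$. If $l\le L-2$, then by $G_3$ this vector does not depend on $j$, and the sets $\{a_j=1\}$ cover the sample. So $\cC'_{l+1}=\cC_{l+1}$. If $l=L-1$, this equality holds by definition.

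\emph{(b) The other neurons.} The derivation attached to $(v\to k)$ annihilates $C'_{l+1}$. Since $C_{l+1}$ is $C'_{l+1}$ times a matrix, the columns of $\partial C_{l+1}$ lie in $\cC_{l+1}$. It follows that $\partial u_j\in a_j\odot\cC_{l+1}$ for every $j\in V_l$. Suppose that row $v$ of $T$ has nonzero entries in two columns $j,j'$. By (a), neither belongs to $S_l$. By \eqref{eq:rankone}, $T_{vj'}\partial u_j-T_{vj}\partial u_{j'}\in\cC_l$. Condition $G_4$ then forces $\partial u_j\in\RR u_j$, and so $p\in\cC_l$, a contradiction. Thus $T$ is monomial.

\textbf{Step 4: recovering the parameters.}
By induction, $C'_{L-1}=C_{L-1}M$ with $M$ invertible, and $M$ is monomial if $N_L\ge2$. Permute the neurons of layers $1,\dots,L-2$ of $\theta'$, and rescale them by nonzero factors with the states frozen, so that $u'_j=u_j$ in these layers. By \eqref{eq:support}, $a'_j=a_j$ there.

For $l\le L-2$, the equality $C_{l-1}=C'_{l-1}$ says that the one-layer perturbation $W_l-W'_l$ has $\delta C_{l-1}=0$, hence $\delta C_0=0$. By Step 2 it vanishes. In the same way $W_{L-1}=MW'_{L-1}$. Next, $u_\circ=u'_\circ$ and the independence of $(u_v)_{v\in B}$ give $b_l=b'_l$ for $l\ne L-1$, and $b_{L-1}=Mb'_{L-1}$.

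The preactivations of layers $1,\dots,L-2$ on $X$ now agree. They are nonzero, and the states agreed before rescaling, so all the factors were positive. We have therefore replaced $\theta'$ by an equivalent parameter, and $z_{L-1}=Mz'_{L-1}$ everywhere.

Finally, if $M$ is monomial, make it diagonal by a permutation. Then $a'_v=a_v$ for $v\in V_{L-1}$ by \eqref{eq:support}, so $M_{vv}>0$ as before. The equality $u'_v=M_{vv}u_v$ gives $W'_L=W_LM$. So $\theta'$ is equivalent to $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Only the case $N_L=1$ remains. There $u_v=w_va_v$ for $v\in V_{L-1}$, where $w_v$ is the output weight, so the $a_v$ are linearly independent. Moreover,
\begin{equation}\label{eq:last}
a'_k=\sum_{v\in V_{L-1}}\frac{M_{vk}w_v}{w'_k}\,a_v\qquad(k\in V_{L-1}).
\end{equation}
By $G_5$, each column of $M$ has a single nonzero entry. So $M$ is monomial.
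\end{proof}

\section{Activation patterns of random networks}\label{app:patterns}

For a hidden layer $l$ and $v\in V_l$, let $w_v$ now denote the vector of incoming weights. Put $\bar h_{l-1}=\int h_{l-1}\,d\gamma$ and $\mu_v=\int z_v\,d\gamma$, so that
\[
z_v=\mu_v+\langle w_v,h_{l-1}-\bar h_{l-1}\rangle .
\]
Define
\[
\hat m_l=\beta_{l,N}^2+\frac{\alpha_l^2}{N_{l-1}}\|\bar h_{l-1}-c_l\mathbf 1\|^2,\qquad
\hat r_l=\frac{\alpha_l^2}{N_{l-1}}\int\|h_{l-1}-\bar h_{l-1}\|^2d\gamma,\qquad
\pi_v=e^{-\mu_v^2/2\hat r_l}.
\]
Given the earlier layers, the $\mu_v$ are independent $\mathcal N(0,\hat m_l)$. We call $v$ \emph{central} if $\mu_v^2\le\hat m_l$. Fix numbers $\tau_l>\kappa_l$ for the hidden layers. Put $\tau_0=0$ and $\bar\tau_l=\max(1,\tau_l)$.

\begin{lem}\label{lem:reg}
We have $\hat m_l\to m_l$ and $\hat r_l\to r_l>0$ in probability. With probability tending to one, the following hold in every hidden layer: $\|W_l\|\le C$; at least $0.6N_l$ neurons are central; every example activates a central neuron; and
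\begin{equation}\label{eq:moment}
\sum_{v\in V_l}\pi_v^{-1/\tau_l}\lesssim N,\qquad
\max_{v\in V_l}\pi_v^{-1}\lesssim N^{\tau_l},\qquad
\sum_{v\in V_l}\pi_v^{-1}\lesssim N^{\bar\tau_l}.
\end{equation}
\end{lem}

\begin{proof}
Let $x,x'$ be independent inputs. Given these and the earlier layers, the pairs $(z_v(x),z_v(x'))$ are independent centered Gaussian vectors. By induction and the law of large numbers, their variances tend to $m_l+r_l$ and their covariance to $m_l$. The normalized inner products of $h_l(x)$, $h_l(x')$ and $\mathbf 1$ are bounded in $L^2$, so they converge in $L^1$. Integrating over $x,x'$ gives the convergence of $\hat m_{l+1}$ and $\hat r_{l+1}$.

The bound on $\|W_l\|$ is standard. Given the earlier layers, each neuron is central with probability greater than $0.68$. By the symmetry $(w_v,b_v)\mapsto-(w_v,b_v)$, it is central and active at a given example with probability greater than $0.34$. Independence gives the two claims on central neurons.

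Finally, the conditional mean of $\pi_v^{-1/\tau_l}$ is $(1-\hat m_l/\tau_l\hat r_l)^{-1/2}$, which is bounded when $\hat m_l,\hat r_l$ are near their limits. Markov's inequality gives the first bound of \eqref{eq:moment}, and the other two follow from it.
\end{proof}

From now on we work on this event, with $\hat m_l,\hat r_l$ close to their limits. When we condition on some layers, we use only the part of the event that concerns them. The maps $h_l$ are $C$-Lipschitz, and central neurons have $\pi_v\ge c$.

\begin{lem}[Random projections]\label{lem:proj}
Let $\nu$ be as in (T5), let $h$ be a $C$-Lipschitz map into $\RR^{N_{l-1}}$, and let $F$ be a Borel set. Put $y=h-\int h\,d\nu$ and $s^2=\alpha_l^2\int\|y\|^2d\nu/N_{l-1}$, and assume $s\ge1/\log N$. Let $w\sim\mathcal N(0,\alpha_l^2\mathrm{Id}/N_{l-1})$. Then w.o.p., for every interval $J$ of length at least $\log^{-2}N$,
\[
\nu\big(F\cap\{\langle w,y\rangle\in J\}\big)=\big(1+O(N^{-1/10})\big)\,\nu(F)\,\PP(s\xi\in J)+\negl,
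\]
where $\xi$ is standard Gaussian. The bounds are uniform in $\nu$, $h$ and $F$.
\end{lem}

\begin{proof}
By (T5), $\|\langle e,y\rangle\|_{L^q(\nu)}\le C\sqrt q\,\|e\|$ for $q\ge1$, and $s\le C$. Also $\alpha_l\|y\|/\sqrt{N_{l-1}}=s+O(\log N/\sqrt N)$ outside a set of negligible $\nu$-measure.

Take $q=\lceil\log N\rceil$ and an $N^{1/4}$-Lipschitz function $\varphi:\RR\to[0,1]$. By the triangle inequality,
\[
\Phi(w)=\|\mathbf 1_F\,\varphi(\langle w,y\rangle)\|_{L^q(\nu)}
\]
is $CN^{1/4}\sqrt q$-Lipschitz. Gaussian concentration gives $|\Phi-(\EE\Phi^q)^{1/q}|\le N^{-1/4}\log^2N$ w.o.p. Raise this to the power $q$, distinguishing whether $\EE\Phi^q$ is above or below $N^{-C}$, and note that $N^{-C/q}\ge e^{-C}$. We obtain
\[
\Phi^q=(1+O(N^{-1/5}))\,\EE\Phi^q+\negl,\qquad
\EE\Phi^q=\int_F\EE\,\varphi^q\big(\alpha_l\|y\|\xi/\sqrt{N_{l-1}}\big)\,d\nu .
\]

A \emph{grid interval} is one whose endpoints are infinite or are multiples of $N^{-1/4}$ of modulus at most $\log^2N$. Apply the estimate, for every grid interval, to a function $\varphi$ that equals one on it and vanishes at distance $N^{-1/4}$ from it. The extreme half-lines then carry negligible mass. Away from them, any $\mathbf 1_J$ is squeezed between two such functions $\varphi^q$. Finally, moving the endpoints of $J$ by $2N^{-1/4}$ and $s$ by $O(\log N/\sqrt N)$ multiplies $\PP(s\xi\in J)$ by $1+O(N^{-1/10})$, up to a negligible term.
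\end{proof}

The lemma can be applied to several neurons in succession, in the order of their layers, taking for $F$ the event defined by the preceding ones. It is enough to treat the polynomially many $F$ given by grid intervals, and then to squeeze. With $\nu=\gamma$ this yields the following \emph{product law}. W.o.p., for every set $K$ of hidden neurons of bounded size and all intervals $J_v$ of length at least $\log^{-2}N$,
\begin{equation}\label{eq:product}
\gamma\big(z_v\in J_v\text{ for all }v\in K\big)=\big(1+O(N^{-1/10})\big)\prod_{v\in K}\PP\big(\mu_v+\sqrt{\hat r_{l(v)}}\,\xi\in J_v\big)+\negl ,
\end{equation}
where $l(v)$ is the layer of $v$.

The \emph{common} state of $v$ is the one given by the sign of $\mu_v$, and the other is its \emph{rare} state. The \emph{window} of $v$ is $O_v=\{|z_v|\le\log^{-2}N\}$. In \eqref{eq:product}, a common state contributes a factor at least $1/2$, and a rare state a factor at most $\pi_v$. Either state, and also the window, contributes a factor $\gtrsim\pi_v$.

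For $K\subset V_{L-1}$, a \emph{$K$-cell} is a set of inputs on which all hidden neurons outside $K$ have prescribed states. It is convex, it does not depend on the parameters of the neurons of $K$, and $h_{L-2}$ is affine on it.

\begin{lem}[Flipping neurons]\label{lem:flip}
W.o.p., for every $K\subset V_{L-1}$ with $1\le|K|\le2$ and every family $\mathcal Q$ of $K$-cells,
\[
\sum_{Q\in\mathcal Q}\ \min_{s\in\{0,1\}^K}\gamma\big(Q\cap\{(a_v)_{v\in K}=s\}\big)\ \ge\ \frac1{10}\,\gamma\Big(\bigcup_{Q\in\mathcal Q}Q\cap\bigcap_{v\in K}O_v\Big)-\negl .
\]
\end{lem}

\begin{proof}
We first show that most cells are wide. Fix $x$, and let $\mathsf J_l$ be the Jacobian of $h_l$ at $x$. Then $\|\mathsf J_l\|_F^2=\sum_{v\in V_l}a_v(x)\|w_v^T\mathsf J_{l-1}\|^2$, and the terms are independent given the earlier layers. By symmetry and the Paley--Zygmund inequality, each term exceeds $c\|\mathsf J_{l-1}\|_F^2/N$ with probability at least $1/24$. By induction, $\|\mathsf J_{L-2}\|_F^2\ge cN$ except with probability $e^{-cN}$. Since the operator norm is bounded, $\mathsf J_{L-2}$ then has at least $cN$ singular values above $c$.

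By Fubini's theorem and Markov's inequality, w.o.p.\ the cells without this property have negligible total measure. So do the cells of measure less than $2^{-H}e^{-N}$, since there are at most $2^H$ cells.

Let $Q$ be any other cell, and take $\nu=\gamma(\cdot\mid Q)$ and $h=h_{L-2}$ in Lemma \ref{lem:proj}. We claim that $s\ge1/\log N$. Otherwise half of the measure of $Q$ lies in the set $\{\|\mathsf J_{L-2}(x-\bar x)\|\le C\sqrt N/\log N\}$, where $\bar x$ is the mean of $\nu$. The projection of this set on the top $cN$ singular directions lies in a ball of radius $C\sqrt N/\log N$. Its Gaussian measure is thus at most $(C/\log N)^{cN}$, which is much smaller than $2^{-H}e^{-N}$. This proves the claim.

Lemma \ref{lem:proj} now shows that w.o.p.\ the preactivations $(z_v)_{v\in K}$ obey under $\nu$ a product law like \eqref{eq:product}, with standard deviation $s$ and with their $\nu$-means as centers. Consider a Gaussian law with standard deviation $s\ge1/\log N$. If the window lies more than $C\sqrt{\log N}$ standard deviations from its center, then it has mass at most $N^{-C^2/2}$. Otherwise the density varies by a factor $1+o(1)$ across the window, so each half carries at least a third of its mass. Hence every joint state of $K$ has $\nu$-measure at least $\frac1{10}\nu(\bigcap_{v\in K}O_v)-\negl$.

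By Fubini and Markov again, w.o.p.\ the cells for which this fails have negligible total measure. Multiply by $\gamma(Q)$ and sum over the other cells of $\mathcal Q$.
\end{proof}

\section{The rank conditions for random networks}

Adding examples preserves identifiability. For the upper bounds in Theorem \ref{thm:main}, it is therefore enough to treat two regimes.
\begin{description}
\item[Regime A.] All $\kappa_l<1$ and $n=d+1$. We give all the hidden layers a common value $\tau_l=\tau\in(\max_l\kappa_l,1)$.
\item[Regime B.] $n=\lceil N^{\omega+\varepsilon}\rceil$. We choose the $\tau_l$ so that $\bar\tau_{l-1}+\bar\tau_l\le\omega+\varepsilon/2$, and we set $\eta=\varepsilon/4$.
\end{description}
In Regime A, $n$ is of order $N^2$, and we set $\eta=(1-\tau)/3$. In both regimes,
\begin{equation}\label{eq:room}
N^{\tau_{l-1}+\bar\tau_l}\le nN^{-2\eta}\qquad(1\le l\le L-1).
\end{equation}
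We fix a parameter $\theta$ for which the estimates of Appendix \ref{app:patterns} hold. The goal of this appendix is the following.

\begin{prop}\label{prop:G}
In both regimes, $G_1$--$G_4$ hold with probability tending to one, with $S_l$ the set of central neurons of layer $l\le L-2$.
\end{prop}

\subsection{Products of states along paths}

A \emph{path} is a set $P$ consisting of one neuron from each of the layers $l,\dots,L-1$, for some $1\le l\le L$. It is empty if $l=L$. Put $a_P=\prod_{v\in P}a_v$ and $\pi_P=\prod_{v\in P}\pi_v$.

A family $\cM$ of paths, determined by $\theta$, is \emph{admissible} if each neuron of $V_{L-1}$ lies on $O(1)$ of its paths and
\[
\Sigma(\cM):=\sum_{P\in\cM}\pi_P^{-1}\le nN^{-\eta}.
\]
A \emph{gate} for $\cM$ is an event prescribing the states of at most two central neurons of layers $1,\dots,L-2$ that lie on none of its paths. A \emph{relation on $I$} is a vector $\lambda\in\RR^\cM$ such that $f_\lambda=\sum_P\lambda_Pa_P$ vanishes at the examples of $I$.

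\begin{lem}\label{lem:paths}
For an admissible family and a gate, the following hold w.o.p.
\begin{itemize}
\item[(i)] There is no nonzero relation on the set of examples that lie in the gate.
\item[(ii)] For every set $I$ that omits $t\ge1$ examples of $X$, the space of relations on $I$ has dimension at most $L\cdot\#\{P\in\cM:\pi_P\le(t/n)\log^CN\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $G$ be the gate and $\lambda\ne0$. Among the paths of the support of $\lambda$ that are maximal for inclusion, let $P$ have the largest $\pi_P$, and put $p(\lambda)=\pi_P$. We claim that
\begin{equation}\label{eq:SZ}
\gamma(G\cap\{f_\lambda\ne0\})\gtrsim p(\lambda).
\end{equation}
This is clear if $P$ is empty. Otherwise let $v$ be its last neuron. The coefficient of $a_v$ in $f_\lambda$ is a polynomial in the states of $O(1)$ neurons of earlier layers. Put those outside $P$ in their common states. By maximality of $P$, the resulting multilinear polynomial has top coefficient $\lambda_P\ne0$. So it is nonzero for some states of $P\setminus\{v\}$.

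These prescriptions define an event $F$, which is a union of $\{v\}$-cells. On each of these cells, $f_\lambda$ is nonzero for at least one of the two states of $v$. By Lemma \ref{lem:flip} and \eqref{eq:product},
\[
\gamma(G\cap\{f_\lambda\ne0\})\ge\tfrac1{10}\gamma(G\cap F\cap O_v)-\negl\gtrsim\pi_P .
\]
This proves \eqref{eq:SZ}.

Let $\cM^p$ be the set of paths of $\cM$ contained in some $P\in\cM$ with $\pi_P\le p$. Then $\lambda$ is supported in $\cM^{p(\lambda)}$, and
\[
|\cM^p|\le L\cdot\#\{P\in\cM:\pi_P\le p\}\le Lp\,\Sigma(\cM)\le LpnN^{-\eta}.
\]
For each of the $O(N)$ possible values $p$ of $p(\lambda)$, apply (T4) to the sets $G\cap\{f_\lambda\ne0\}$ with $\lambda$ supported in $\cM^p$. By \eqref{eq:SZ}, every $f_\lambda$ with $\lambda\ne0$ is nonzero at $\gtrsim np(\lambda)\ge N^\eta$ examples of the gate. This gives (i). With the trivial gate, it shows that a nonzero relation on $I$ has $p(\lambda)\lesssim t/n$. This gives (ii).
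\end{proof}

\subsection{Degeneration of the weights, and Conditions $G_2$--$G_4$}\label{app:strands}

Let $q=\lfloor\min_{l<L}N_l/2\rfloor$. Choose $q$ input neurons and $q$ central neurons in each hidden layer, and call them \emph{hubs}. We can avoid any one prescribed neuron in this choice. Split the hidden neurons into $q$ \emph{strands}, each containing one hub and $O(1)$ other neurons from every hidden layer. Attach a different input hub to each strand.

The \emph{parent} and the \emph{child} of a hidden neuron are the hubs of its strand in the previous and the next layer. In the last hidden layer, the child is the output neuron. Let $\inn(k)$ be the set of hidden neurons among $k$ and its iterated parents. Let $\out(k)$ be the set of hidden neurons among $k$ and its iterated children. Let $\rt(k)$ be the input neuron from which $k$ descends; an input neuron is its own root. An edge is \emph{free} unless it joins a hidden neuron to its child. There are $|E|-H$ free edges.

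Keep the states frozen, and consider the parameter $\theta^t$ with zero biases and the following weights. The edges joining a hidden neuron to its parent and to its child carry the weight $1$ if that neuron is a hub, and the weight $t$ otherwise. All other weights are zero. Every nonzero edge stays within a strand, and each visit to a neuron that is not a hub costs a positive power of $t$. Therefore, after division by a power of $t$, we have as $t\to0$
\begin{equation}\label{eq:limit}
u_v\longrightarrow a_{\out(v)}\quad(v\in B),\qquad
\frac{\partial C_0}{\partial w_{k\to v}}=u_v\,(\nabla h_k)^T\longrightarrow a_{\inn(k)\cup\out(v)}\,e_{\rt(k)}^T .
\end{equation}
By (T1), the rank at $\theta$ of any family of these vectors is at least the rank of their limits.

For an input neuron $j$, the \emph{block} $\cM_j$ consists of the paths $\inn(k)\cup\out(v)$, where $k\to v$ runs over the free edges with $\rt(k)=j$. These paths are distinct: the edge $k\to v$ is the last free edge along the path started at $j$. We add a block $\cM_\circ=\{\out(v):v\in B\}$ for the biases.

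Each block has $O(N)$ paths, and each neuron of $V_{L-1}$ lies on $O(1)$ of them. Since hubs are central, the path of $k\to v$ has $\pi_P$ of order $\pi_k\pi_v$, where $\pi_k=1$ for an input neuron. A given $\cM_j$ involves $O(1)$ neurons $k$. By \eqref{eq:moment} and \eqref{eq:room}, every block is admissible.

\paragraph{Condition $G_2$.} Let $j\in S_l$, and choose the hubs so as to avoid $j$. Remove from the blocks the paths through $j$. These are exactly the paths of the free edges incident to $j$. Apply Lemma \ref{lem:paths}(i) with the gate $\{a_j=0\}$. By \eqref{eq:limit}, the derivatives of $C_0$ along the remaining free edges are independent on the gate.

Now suppose $\delta C_0=0$ on the gate. Subtracting a scaling direction, we may assume that $\delta W$ is supported on free edges. The edges incident to $j$ have no effect on the gate. By independence, $\delta W$ vanishes on all other edges. For $j_0$, take an input neuron that is not a hub, and argue in the same way, with no gate and without the block $\cM_{j_0}$.

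\paragraph{Condition $G_3$.} The first part is in Lemma \ref{lem:reg}. For the second, apply Lemma \ref{lem:paths}(i) to the admissible family $\{\out(k):k\in V_{l+1}\}$ with the gate $\{a_j=a_{j'}=1\}$.

\paragraph{Condition $G_4$.} Here $l\le L-2$. The limits of the vectors concerned correspond to the distinct paths $\{j\}\cup\out(k)$, $\{j'\}\cup\out(k)$ and $\out(v)$. Each neuron of $V_{L-1}$ lies on $O(1)$ of them, and $\Sigma\lesssim N^{\tau_l+\bar\tau_{l+1}}+N^{\bar\tau_l}$. The family is admissible by \eqref{eq:room}, so Lemma \ref{lem:paths}(i) applies.

\subsection{Condition $G_1$}

Let $\mathcal S_i$ be the span of the gradients, with respect to $\theta$, of $u_\circ(i)$ and of $u_j(i)$ for $j\in V_0$. Put $\varrho(I)=\dim\sum_{i\in I}\mathcal S_i$. By \eqref{eq:affine}, row $i$ of $\Gamma$ is the combination of these gradients with coefficients $(1,x^i)$. By genericity, and since rows can be rescaled, any set of rows attains the rank given by (T3). Condition $G_1$ therefore follows from the inequality
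\begin{equation}\label{eq:rado}
d-\varrho(I)<t\qquad\text{whenever $I$ omits $t\ge1$ examples.}
\end{equation}

Consider the $d$ columns of this Jacobian that correspond to the free edges and the biases. By \eqref{eq:limit}, and since the biases of $\theta^t$ vanish, their limit is block diagonal. Hence
\begin{equation}\label{eq:blocks}
d-\varrho(I)\le\sum_{\text{blocks }\cM}\dim\{\text{relations of $\cM$ on $I$}\}.
\end{equation}

\paragraph{Regime B.} By Lemma \ref{lem:paths}(ii) and \eqref{eq:moment}, the right side of \eqref{eq:blocks} is
\[
\lesssim\frac tn\sum_{\text{blocks }\cM}\Sigma(\cM)\lesssim\frac tn\max_lN^{\bar\tau_{l-1}+\bar\tau_l}\le tN^{-\varepsilon/2}.
\]
This proves \eqref{eq:rado}.

\paragraph{Regime A.} By \eqref{eq:moment}, the number of paths with $\pi_P\le p$, in all the blocks together, is
\begin{equation}\label{eq:count}
\lesssim N^2p^{1/\tau}.
\end{equation}
We distinguish three cases.

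\emph{Case 1: $t\le nN^{-1/100}$.} Lemma \ref{lem:paths}(ii) gives $d-\varrho(I)\lesssim N^2(t/n)^{1/\tau}\lesssim t\,(t/n)^{1/\tau-1}$. Since $\tau<1$, this is less than $t$ for large $N$.

\emph{Case 2: $|I|\le nN^{-1/50}$.} As $n=d+1$, we must show $\varrho(I)\ge|I|$. Perturbing $W_1$ alone gives $\varrho(I)\ge N_0\rk(C_1|_I)$. Let $A$ be the matrix of first-layer states. When all weights equal one, the rows of $C_1$ are positive multiples of those of $A$, because every example activates every hidden layer. So $\varrho(I)\ge N_0\rk(A|_I)$ by (T1).

A first-layer neuron separates $x$ from $x'$ with probability $1/\pi$ times the angle between the vectors $(\alpha_1x/\sqrt{N_0},\beta_{1,N})$ and $(\alpha_1x'/\sqrt{N_0},\beta_{1,N})$. W.o.p.\ these angles, over all pairs of examples, are within $O(\log N/\sqrt N)$ of a common value that is bounded away from zero. By Hoeffding's inequality, the squared distances between rows of $A$ are then all equal to a common number of order $N$, up to $O(\sqrt N\log N)$.

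Group the examples of $I$ in disjoint pairs, and take the differences of the rows. Their Gram matrix $\mathsf G$ has diagonal entries of order $N$ and other entries $O(\sqrt N\log N)$. Thus
\[
\rk(A|_I)\ge\frac{(\operatorname{tr}\mathsf G)^2}{\|\mathsf G\|_F^2}\ge c\min\Big(\lfloor|I|/2\rfloor,\ \frac N{\log^2N}\Big).
\]
Also $\rk(A|_I)\ge1$ when $I$ is nonempty. Together these bounds give $\varrho(I)\ge|I|$.

\emph{Case 3: $t>nN^{-1/100}$ and $|I|>nN^{-1/50}$.} It suffices to show that $d-\varrho(I)\le N^{2-1/50}$. Suppose not. Discard $\cM_\circ$ and all the paths with $\pi_P\le N^{-1/20}$. By \eqref{eq:blocks} and \eqref{eq:count}, the relations on $I$ supported on the remaining paths have total dimension at least $N^{2-1/50}/2$. There are $O(N)$ blocks, each of size $O(N)$. So we can select a set $\mathcal J$ of $\lfloor\sqrt N\rfloor$ blocks in each of which these relations form a space $\mathcal R_j$ of dimension at least $cN^{1-1/50}$.

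Let $Z$ be the set of inputs at which $f_\lambda=0$ for all $\lambda\in\mathcal R_j$ and all $j\in\mathcal J$. It contains the examples of $I$. We will show that, for every choice of such blocks and subspaces,
\begin{equation}\label{eq:Z}
\gamma(Z)\le CN^{-1/10}.
\end{equation}
The class of all these sets $Z$ has $\Delta\lesssim N^{3/2}$. So (T4) gives $|I|\le CnN^{-1/10}+N^{3/2}\log^CN$, which contradicts $|I|>nN^{-1/50}$.

To prove \eqref{eq:Z}, order $V_{L-1}$ and put $\mathcal R_j$ in echelon form with respect to the last neuron of the paths. We obtain a set $D_j\subset V_{L-1}$ of at least $cN^{1-1/50}$ neurons and, for each $v\in D_j$, a function $f_{j,v}=f_\lambda$ with $\lambda\in\mathcal R_j$. This function involves some path ending at $v$, and no path ending at an earlier neuron.

All the paths of $\cM_j$ have the same length, so all are maximal. As in the proof of \eqref{eq:SZ}, there is an event $F_{j,v}$, prescribing $O(1)$ states in earlier layers, on which the coefficient of $a_v$ in $f_{j,v}$ is nonzero. The event $T_{j,v}=F_{j,v}\cap O_v$ has measure $\gtrsim N^{-1/20}$. It involves only the strand of $v$ and the strand attached to $j$, if there is one.

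Fix $j$ and $v\in D_j$, and let $Q\subset F_{j,v}$ be a $\{v\}$-cell that meets $Z$. One state of $v$ gives a part of $Q$ contained in $Z$. On the other part $Q^*$, we have $f_{j,v}\ne0$. We also have $f_{j,v'}=0$ there for all later $v'\in D_j$, because these functions do not involve $a_v$. So on $Q^*$, the neuron $v$ is the last element of $D_j$ whose function is nonzero. The sets $Q^*$ are therefore pairwise disjoint as $v$ and $Q$ vary. By Lemma \ref{lem:flip},
\[
1\ge\sum_{v,Q}\gamma(Q^*)\ge\frac1{10}\sum_{v\in D_j}\gamma(Z\cap T_{j,v})-\negl .
\]

Put $Y=\sum_{j\in\mathcal J}\sum_{v\in D_j}\mathbf 1_{T_{j,v}}$ and $\bar Y=\int Y\,d\gamma$. We have shown that $\int_ZY\,d\gamma\le C\sqrt N$, while
\[
\bar Y\gtrsim N^{1/2+1-1/50-1/20}=N^{1.43}.
\]
There are $O(N^{3/2})$ events $T_{j,v}$, and each strand is involved in $O(N)$ of them. So $O(N^{5/2})$ pairs of events share a neuron. Applying \eqref{eq:product} to the other pairs gives
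\[
\Var_\gamma Y\le CN^{-1/10}\bar Y^2+CN^{5/2}\le CN^{-1/10}\bar Y^2 .
\]
By Chebyshev's inequality,
\[
\gamma(Z)\le\gamma(Y\le\bar Y/2)+C\sqrt N/\bar Y\le CN^{-1/10}.
\]
This proves \eqref{eq:Z}, and completes the proof of Proposition \ref{prop:G}. \qed

\section{The sample size}

\subsection{The last hidden layer}

We remain in Regime A or B. Let $\theta'$ fit the data, and let $M$ be given by Propositions \ref{prop:M} and \ref{prop:G}. We show that, with probability tending to one, every such $M$ is monomial. All neurons in this subsection belong to $V_{L-1}$. We write $\tau=\tau_{L-1}$ and $\bar\tau=\bar\tau_{L-1}$, and we put
\[
R=\{v:\pi_v<1/N\}.
\]
In both regimes, $n\pi_v\gtrsim N^{\bar\tau+2\eta}$ for $v\notin R$. In Regime A this follows from \eqref{eq:moment}, and in Regime B from $n\ge N^{1+\bar\tau+2\eta}$.

\begin{lem}\label{lem:01}
W.o.p., if $\sum_k\lambda_ka_k\in\{0,1\}^n$ and $\lambda$ has at least two nonzero entries, then $\lambda$ is supported in $R$.
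\end{lem}

\begin{proof}
Let $v,v'$ be the elements of the support with the largest and the second largest value of $\pi$, and suppose $v\notin R$. Put $f=\sum_k\lambda_ka_k$. On every $\{v,v'\}$-cell, the mixed second difference of $f^2-f$ in $(a_v,a_{v'})$ is $2\lambda_v\lambda_{v'}\ne0$. So at least one of the four joint states has $f\notin\{0,1\}$. By Lemma \ref{lem:flip} and \eqref{eq:product},
\[
\gamma(f\notin\{0,1\})\gtrsim\pi_v\pi_{v'} .
\]
For given $v,v'$, the vector $\lambda$ ranges over a space of dimension at most $1+\#\{k:\pi_k\le\pi_{v'}\}\lesssim\pi_{v'}N^{\bar\tau}$, by \eqref{eq:moment}. This is smaller than $n\pi_v\pi_{v'}$ by a power of $N$. By (T4), some example has $f\notin\{0,1\}$, a contradiction.
\end{proof}

If $\tau<1$, then $R$ is empty, $G_5$ holds, and $M$ is monomial. This covers Regime A.

Assume now that $\tau\ge1$. Then $n\ge N^{1+\tau+2\eta}$, and \eqref{eq:moment} gives
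\begin{equation}\label{eq:R}
|R|\lesssim N^{1-1/\tau},\qquad\sum_{k\in R}\pi_k\lesssim N^{-1/\tau}.
\end{equation}
Two neurons of $R$ may never be in their rare states together on $X$, so we cannot rely on $G_5$. We use instead that the states of $\theta'$ are signs of affine functions.

For $k\in R$, put $\xi_k=-\sgn(\mu_k)(z_k-\mu_k)$. Up to a null set, $k$ is in its rare state exactly when $\xi_k>|\mu_k|$. Let $\Omega_0$ be the set of inputs at which no neuron of $R$ is in its rare state, and $\Omega_k$ the set at which only $k$ is. By \eqref{eq:product} and \eqref{eq:R}, $\gamma(\Omega_0)\to1$.

\begin{lem}\label{lem:sep}
With probability tending to one, there are no distinct $v,v'\in R$, unit vector $e\in\RR^R$ and real number $b$ such that $\psi=\sum_{k\in R}e_k\xi_k$ is at most $b$ at all the examples in $\Omega_0$, and at least $b$ at all the examples in $\Omega_v\cup\Omega_{v'}$.
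\end{lem}

\begin{proof}
Suppose that they exist. By (T4) with $\Delta\lesssim N$, the sets $\Omega_0\cap\{\psi>b\}$ and $(\Omega_v\cup\Omega_{v'})\cap\{\psi<b\}$ have measure $\lesssim N/n\le N^{-\tau-2\eta}$.

For $(s,s')\in\{(1,0),(0,1),(0.6,0.6)\}$, define
\[
F(s,s')=\big\{0<\xi_v-s|\mu_v|\le\log^{-2}N,\ \ 0<\xi_{v'}-s'|\mu_{v'}|\le\log^{-2}N\big\}.
\]
By \eqref{eq:product}, each of these events has measure $\gtrsim\pi_v^{s^2}\pi_{v'}^{s'^2}\gtrsim N^{-\tau}$. By \eqref{eq:product} and \eqref{eq:R}, outside conditional probability $N^{-c}$ they are contained in $\Omega_v$, $\Omega_{v'}$ and $\Omega_0$ respectively. So, outside conditional probability $N^{-c}$, we have $\psi\ge b$ on the first two and $\psi\le b$ on the third.

The function $\psi$ is centered and $C$-Lipschitz, so $|\psi|\le\log N$ outside a set of negligible measure. Hence $|b|\le\log N$. It follows that the conditional mean of $\psi$ is at least $b-o(1)$ on the first two events, and at most $b+o(1)$ on the third.

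We now compute these means. Put $y=h_{L-2}-\bar h_{L-2}$. By (T5) and H\"older's inequality, the conditional mean of $y$ on an event of measure at least $N^{-\tau-1}$ has norm at most $C\sqrt{\log N}$. For $k\ne v,v'$, the vector $w_k$ is independent of $y$ and of $F(s,s')$. So w.o.p., for all $v,v',k$, the conditional mean of $\xi_k$ has modulus $\lesssim N^{-1/2}$. Since $\sum_k|e_k|\le\sqrt{|R|}$, \eqref{eq:R} shows that the conditional mean of $\psi$ is
\[
s\,e_v|\mu_v|+s'e_{v'}|\mu_{v'}|+o(1).
\]
The three inequalities give $1.2\,b\le b+o(1)$, that is, $b\le o(1)$.

On the other hand, the covariance matrix of $y$ has norm at most $C$ and trace at least $cN$. It thus has at least $cN$ eigenvalues above $c$. Project at most $N^{1-1/(2\tau)}$ given rows of $W_{L-1}$ on the corresponding eigenspace. The resulting Gaussian matrix has least singular value at least $c$, except with probability $e^{-cN}$. A union bound covers all such sets of rows, and in particular $R$. So $\Var_\gamma\psi\ge c$ for every unit vector $e$.

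As $\psi$ is centered with bounded fourth moment, this implies $\gamma(\psi>c')\ge c'$ for some constant $c'>0$. But $b\le o(1)$, and $\gamma(\psi>b)\le\gamma(\Omega_0^c)+o(1)=o(1)$. This is a contradiction.
\end{proof}

By \eqref{eq:last} and Lemma \ref{lem:01}, each column of $M$ either has a single nonzero entry or is supported in $R$. Since $M$ is invertible, each row outside $R$ has exactly one nonzero entry. After a permutation of its columns, $M$ is therefore block diagonal, with a diagonal block outside $R$.

Suppose that a column $k$ has nonzero entries at distinct $v,v'\in R$. Since $z'_{L-1}=M^{-1}z_{L-1}$, the function $z'_k$ is a nontrivial linear combination of $(z_j)_{j\in R}$. The set $\Omega_0$ contains examples, and by \eqref{eq:last} the state $a'_k$ is constant on them. Again by \eqref{eq:last}, it takes the other value at every example in $\Omega_v\cup\Omega_{v'}$. This contradicts Lemma \ref{lem:sep}. Hence $M$ is monomial.

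\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Upper bounds.} In both regimes, Propositions \ref{prop:M} and \ref{prop:G} and the previous subsection show that $\theta$ is globally identifiable with probability tending to one. In Regime A, Condition $G_1$ also shows that the first $d$ examples give $\rk\Gamma=d$. They therefore give local identifiability, by Proposition \ref{prop:local}.

\paragraph{Lower bounds.} By Proposition \ref{prop:local}, it is enough to show that $\rk\Gamma<d$. This is clear if $n<d$, which completes (i) and settles (ii) when $\omega=2$.

Let $\omega>2$ and $n\le N^{\omega-\varepsilon}$. In a hidden layer $l$ with $\kappa_l>1$, the smallest $\mu_v$ is $-(1+o(1))\sqrt{2m_l\log N}$ in probability. So, with probability tending to one, this layer has a neuron whose rare state is the active one and which has $\pi_v\le N^{-\kappa_l+\varepsilon/4}$. By \eqref{eq:omega}, one of two cases occurs.

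If $\omega=1+\kappa_l$, take such a neuron $v\in V_l$. By \eqref{eq:product} and Markov's inequality, with probability tending to one it is active at fewer than $N_{l-1}$ examples. Some nonzero perturbation of its incoming weights then leaves $z_v$ unchanged at all of these examples.

If $\omega=\kappa_{l-1}+\kappa_l$ with both terms greater than one, take such neurons $j\in V_{l-1}$ and $v\in V_l$. By \eqref{eq:product}, the expected number of examples that activate both is $O(N^{-\varepsilon/2})$. With probability tending to one there is none, and $f_\theta(X)$ does not depend locally on $w_{j\to v}$.

In either case, the kernel of $\Gamma$ contains a nonzero perturbation of the weights of a single layer. It is not tangent to the rescalings, so $\rk\Gamma<d$. \qed

\end{document}
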